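\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
\Large\bf Complete description of generalized separable solutions to diffusion, wave, and delay equations with quadratic nonlinearity
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} Exact solutions of nonlinear PDEs are often built by adding terms to a simpler solution, or by borrowing the form of a solution from a simpler equation. These methods do not show whether longer sums or other functions would give further solutions. The paper settles this question for the equations $L[u]=uu_{xx}+\gamma u_x^2+bu^2$, where $\gamma(\gamma+1)>0$ and $L$ is an arbitrary linear operator in $t$. We prove that every analytic solution $u=\sum\varphi_i(x)\psi_i(t)$ with finitely many terms reduces to at most three terms, and that its functions $\varphi_i$ then span an invariant subspace. All such subspaces are listed. No assumption is made about the number of terms or the form of the functions, and invariance is not presupposed. The proof combines an a priori estimate for Wronskians at complex $x$ with the Liouville property of algebraic varieties. The result covers the Boussinesq equation, the pressure form of the porous medium and fast diffusion equations, wave type and reaction--diffusion equations, and their versions with constant, variable, or proportional time delay. For this class, the principle of analogy of solutions becomes a theorem. For the Guderley equation, we obtain a complete list and the sharp bound of four terms. Without the condition on $\gamma$, the number of terms can be arbitrarily large.

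\tableofcontents

\section{Introduction}\label{s:1}

\subsection{Preliminary Remarks}\label{ss:1.1}

Many known exact solutions of nonlinear PDEs are finite sums
\begin{equation}
u=\sum_{i=1}^n\varphi_i(x)\psi_i(t),
\label{sum}
\end{equation}
called generalized separable solutions~\cite{GS,PZ,PZh}. Aksenov and Polyanin~\cite{AP} describe simple ways to find them. By adding terms and combining solutions, they obtain two- and three-term solutions of the Boussinesq, Guderley, and reaction--diffusion equations, including those of Barenblatt--Zeldovich~\cite{BZ} and Titov~\cite{Tit}. They then carry such forms over to wave, delay, and pantograph-type equations and formulate a heuristic principle of analogy of solutions. This principle was developed in~\cite{PS,Pol}. The transfer statements of~\cite{Pol} rest on a closed ODE system for the $\psi_i$, in which these functions may be replaced by arbitrary constants.

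That property means that the span $W$ of the $\varphi_i$ is an \emph{invariant subspace} of the spatial operator $F$, that is, $F[W]\subset W$. The theory of such subspaces is developed in~\cite{Gal,GS,KMO}. By Svirshchevskii's theorem, a finite-dimensional invariant subspace of a nonlinear ordinary differential operator of order $k$ has dimension at most $2k+1$ \cite[Ch.~2]{GS}. Solutions of diffusion equations on particular subspaces are found in~\cite{King,Svi}.

These results do not bound $n$ in~\eqref{sum}. A single solution only requires $F[u]\in W$ along one curve in $W$. This leads to overdetermined systems, which are sometimes consistent, as Galaktionov, Posashkov, and Svirshchevskii showed~\cite{GPS}. Example~\ref{ex:many} below has arbitrarily large $n$.

We describe all solutions~\eqref{sum} of the equations
\begin{equation}
L[u]=F[u],\qquad F[u]\equiv uu_{xx}+\gamma u_x^2+bu^2,\qquad \gamma(\gamma+1)>0,
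\label{main}
\end{equation}
where $\gamma$ and $b$ are real constants and $L$ is any linear operator acting on functions of~$t$. Two conclusions follow:

$\bullet$ the process of adding terms ends at $n=3$, whatever functions are used;

$\bullet$ every solution~\eqref{sum} comes from an invariant subspace, so the list of possible spatial structures does not depend on $L$.

No novelty is claimed for the individual subspaces in the list; the elementary ones are classical~\cite{GS,PZ}. The new result is that no other solutions~\eqref{sum} exist. We know of no earlier result of this kind for the equations considered.

\subsection{Concept of `Rank' for Generalized Separable Solutions}\label{ss:1.2}

In~\eqref{sum}, the $\varphi_i$ are analytic on an interval and the $\psi_i$ are analytic on a connected open set $\Omega\subset\mathbb R^d$. Thus $t$ may stand for several variables. Complex values are allowed, and spans are taken over $\mathbb C$. We set $L[u]=\sum\varphi_iL[\psi_i]$ and require~\eqref{main} to hold for $t$ in a nonempty open subset of $\Omega$.

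After like terms are collected, both families $\{\varphi_i\}$ and $\{\psi_i\}$ are linearly independent. We then call $n$ the \emph{rank} of the solution. The spaces
\[
W=\spn\{\varphi_1,\dots,\varphi_n\},\qquad V=\spn\{\psi_1,\dots,\psi_n\}
\]
are spanned by the functions $u(\cdot,t)$ and $u(x,\cdot)$, respectively, so they depend only on~$u$.

\section{Description of All Generalized Separable Solutions}\label{s:2}

\subsection{Main Result. Reduced Systems}\label{ss:2.1}

We use the notation
\[
\nu=\frac1{1+\gamma},\qquad \lambda^2=-\frac b{1+\gamma},\qquad
W_3=\{\varphi:\ \varphi'''=\lambda^2\varphi'\}.
\]
Thus $W_3=\spn\{1,x,x^2\}$ for $b=0$ and $W_3=\spn\{1,e^{\lambda x},e^{-\lambda x}\}$ for $b\ne0$. Further, $\xi=x-x_*$, where $x_*$ is a complex constant, and $\wp(\xi;g_2,g_3)$ is the Weierstrass function, $(\wp')^2=4\wp^3-g_2\wp-g_3$.

\begin{proposition}[main result]\label{p:main}
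Let equation~\eqref{main} have a solution~\eqref{sum} of rank $n\ge1$. Then $n\le3$ and $F[W]\subset W$. More precisely:

$1^\circ$. If $n=1$, then $F[\varphi_1]=C\varphi_1$ with a constant $C$.

$2^\circ$. If $n=2$, then one of the following holds:

\quad{\rm(a)} $W=\spn\{1,g\}$, where $g\in W_3$;

\quad{\rm(b)} $b=0$ and $W=\spn\{\xi^2,\xi^\nu\}$;

\quad{\rm(c)} $b=0$, $\gamma=-\frac32$, and $W=\spn\{\wp,1/\wp\}$, where $g_2\ne0$, $g_3=0$;

\quad{\rm(d)} $b=0$, $\gamma=-2$, and $W=\spn\{1/\wp,\wp'/\wp\}$, where $g_2=0$, $g_3\ne0$.

$3^\circ$. If $n=3$, then $W=W_3$.
\end{proposition}

The listed spaces are invariant, by direct substitution. For $b=0$,
\begin{align}
F[\psi_0+\psi_1x+\psi_2x^2]&=2\psi_0\psi_2+\gamma\psi_1^2+(2+4\gamma)\psi_2(\psi_1x+\psi_2x^2),\label{r1}\\
F[\psi_1\xi^2+\psi_2\xi^\nu]&=(2+4\gamma)\psi_1^2\xi^2+(2-\nu)(3-\nu)\psi_1\psi_2\xi^\nu.\label{r2}
\end{align}
For $b\ne0$ and $g=\psi_1e^{\lambda x}+\psi_2e^{-\lambda x}$,
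\begin{equation}
F[\psi_0+g]=b\psi_0^2-4\gamma\lambda^2\psi_1\psi_2+(\lambda^2+2b)\psi_0g.
\label{r3}
\end{equation}
In cases (c) and (d), respectively,
\begin{align*}
F[\psi_1\wp+\psi_2/\wp]&=(g_2\psi_1^2+20\psi_1\psi_2)\wp-(5g_2\psi_1\psi_2+4\psi_2^2)/\wp,\\
F[(\psi_1+\psi_2\wp')/\wp]&=(-6\psi_1^2-18g_3\psi_2^2+12\psi_1\psi_2\wp')/\wp.
\end{align*}
In each case, equation~\eqref{main} is equivalent to the system obtained by equating $L[\psi_i]$ to the corresponding coefficient on the right.

The rest of this section treats $n\le2$. The main difficulty is the case $n\ge3$, which is treated in Section~\ref{s:3}.

\subsection{Solutions with One or Two Terms}\label{ss:2.2}

\textbf{Proof of Items $1^\circ$ and $2^\circ$.} For $n=1$, the equation reads $\varphi_1L[\psi_1]=\psi_1^2F[\varphi_1]$, which gives Item~$1^\circ$.

Let $n=2$. A binary quadratic form factors over $\mathbb C$, and a product of nonzero analytic functions is nonzero. Hence $\psi_1^2$, $\psi_1\psi_2$, $\psi_2^2$ are linearly independent. Since $F[u(\cdot,t)]\in W$, their coefficients in $F[u]$ belong to $W$, so $W$ is invariant. It remains to find all two-dimensional invariant subspaces.

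$1^\circ$. \emph{Subspaces containing the constants.} Let $W=\spn\{1,g\}$. Since $F[g+1]-F[g]-F[1]=g''+2bg$, we have $g''=\alpha g+\beta$, and so $(g')^2=\alpha g^2+2\beta g+\mathrm{const}$. Modulo $W$, the function $F[g]$ equals $[(1+\gamma)\alpha+b]g^2$. As $g^2\notin W$, we get $\alpha=\lambda^2$. This is case~(a).

$2^\circ$. \emph{The determining equation.} In general, write a basis of $W$ as $\varphi$, $\varphi z$, and use $z=z(x)$ as a local variable. In the rest of this subsection, primes on $P$, $Q$, $m_j$ denote $d/dz$. Invariance means that $F[\varphi(s-z)]=\varphi\,m(s,z)$ for all constants $s$, where $m$ is a polynomial of degree at most two in $s$ and at most one in $z$. Expand
\[
m=m_0(z)+m_1(z)(s-z)+m_2(z)(s-z)^2
\]
and set $P=\varphi z_x^2$, $Q=\varphi_xz_x$. Using $2\varphi z_{xx}=P'-Q$, we find
\[
m_0=\gamma P,\qquad m_1=-\tfrac12[P'+(4\gamma+3)Q],\qquad
m_2=Q'+\frac{(1+2\gamma)Q^2-QP'}{2P}+b\varphi .
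\]
Thus $P\not\equiv0$ and $Q$ are polynomials of degrees at most three and two. The change $\tilde\varphi=\varphi(z-z_0)$, $\tilde z=1/(z-z_0)$ gives $\tilde P=\tilde z^3P(z_0+1/\tilde z)$, so we may assume $\deg P=3$.

The coefficient of $z^2$ in $m_1$ is twice the coefficient of $z^3$ in $m_0$, because both come from the monomial $s^2z$ in $m$. Since $4\gamma+3\ne0$, this yields
\begin{equation}
\frac{d\ln\varphi}{dz}=\frac QP=-\frac1z+O(z^{-2})\qquad(z\to\infty).
\label{res}
\end{equation}
The identity $\partial_z^2m=0$ at $s=z$ reads $m_0''-2m_1'+2m_2=0$, that is,
\begin{equation}
(1+2\gamma)Q^2-QP'+[(1+\gamma)P''+(4\gamma+5)Q']P=-2b\varphi P.
\label{det}
\end{equation}

All poles of $Q/P$ are simple. For $b\ne0$, this holds because $\varphi$ is rational by~\eqref{det}. For $b=0$, equation~\eqref{det} gives $Q=0$ at a double root of $P$, and $Q=Q'=0$ at a triple root. Therefore
\[
\varphi=\mathrm{const}\prod(z-z_j)^{\rho_j},\qquad \sum\rho_j=-1,
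\]
where the $z_j$ are the distinct roots of $P$, and the sum is given by~\eqref{res}.

Put $\rho_*=1/(1+2\gamma)$, so that $0<|\rho_*|<1$. At a root of multiplicity $k$, the left side of~\eqref{det} is $O((z-z_j)^{2k-2})$. Up to a nonzero factor, the coefficient of this power is $(1+2\gamma)\rho_j^2-\rho_j$ for $k=1$ and $(\rho_j+1)[(1+2\gamma)\rho_j+2+2\gamma]$ for $k=2$. It vanishes exactly when
\begin{equation}
\rho_j\in\{0,\rho_*\}\quad(k=1),\qquad \rho_j\in\{-1,-1-\rho_*\}\quad(k=2).
\label{rho}
\end{equation}
If one exponent is $-1$ and the others are zero, then $1\in W$ and we have case~(a). This includes the case of a triple root, which we now leave aside.

$3^\circ$. \emph{The case $b\ne0$.} The $\rho_j$ are integers. If $\rho_j>0$, then the right side of~\eqref{det} has order $\rho_j+k>2k-2$, so~\eqref{rho} holds. But~\eqref{rho} contains no positive integer. Hence all $\rho_j\le0$, and $1\in W$.

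$4^\circ$. \emph{The case $b=0$.} Now~\eqref{rho} holds at every root. Apart from (a), three possibilities remain. Below, $\propto$ means equality up to a nonzero constant factor.

First, $z_1$ may be double and $z_2$ simple, with exponents $-1-\rho_*$ and $\rho_*$. For $\zeta=(z-z_2)/(z-z_1)$, we get $W=\spn\{\zeta^{\rho_*},\zeta^{1+\rho_*}\}$ and $dx^2=(\varphi/P)\,dz^2\propto\zeta^{\rho_*-1}d\zeta^2$. Thus $\xi\propto\zeta^{(1+\rho_*)/2}$. Since $2\rho_*/(1+\rho_*)=\nu$, this is case~(b).

Otherwise, the roots are simple and $j$ of the exponents equal $\rho_*=-1/j$, where $j=2$ or $j=3$.

For $j=2$, we have $\gamma=-\frac32$ and $\varphi\propto[(z-z_1)(z-z_2)]^{-1/2}$. Then $W=\spn\{g,1/g\}$ with $g=\varphi(z-z_2)$, and $g_x^2\propto g^2\varphi(z-z_3)$. Hence $g_x^2=\alpha g^3+\beta g$ with $\alpha\beta\ne0$, which is case~(c).

For $j=3$, we have $\gamma=-2$ and $\varphi^3P=\mathrm{const}$. So a binary cubic form with distinct roots is constant on the basis $\varphi$, $\varphi z$, and the Wronskian $\varphi^2z_x$ is also constant. Choose a new basis $f_1$, $f_2$ with $f_1(f_1^2+f_2^2)=1$. Then $p=1/f_1$ and $q=f_2/f_1$ satisfy $q^2=p^3-1$ and $q_x\propto p^2$. Hence $p_x\propto q$, which is case~(d).\qed

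\begin{remark}
The ODE in Item $1^\circ$ of Proposition~\ref{p:main} is solved by a quadrature. It has the first integral $(\varphi')^2=\lambda^2\varphi^2+\frac{2C}{1+2\gamma}\varphi+C_1\varphi^{-2\gamma}$.
\end{remark}

\section{Solutions with Three or More Terms}\label{s:3}

We regard $u$ as a function of $x$ with values in $V$. We show that certain Wronskians are bounded on the Zariski closure of its phase curve, and hence are constant. Primes now denote $d/dx$.

\subsection{Some Definitions. The Phase Variety}\label{ss:3.1}

Let $V_2$ be the span of the products $\psi_i\psi_j$. Choose $n$ values of $x$ at which the vectors $u(x)$ form a basis of $V$. Define a linear map $M:V\to V_2$ by $Mu=F[u]$ at these values. By linearity, $M$ agrees with $L$ wherever~\eqref{main} holds. By analyticity, for all $t\in\Omega$,
\begin{equation}
uu''+\gamma(u')^2+bu^2=Mu.
\label{E}
\end{equation}
The operator $L$ plays no further role. In terms of $y=u''-\lambda^2u$, equation~\eqref{E} and its derivative are
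\begin{equation}
uy+\gamma[(u')^2-\lambda^2u^2]=Mu,\qquad uy'+(1+2\gamma)u'y=Mu'.
\label{Ey}
\end{equation}

For functions of $t$, let $|\cdot|$ be the $L^2$ norm on a fixed closed ball in $\Omega$. Exterior powers of $V$ carry the induced norms. Since analytic functions have no zero divisors and unit spheres in finite dimension are compact,
\begin{equation}
C^{-1}|f|\,|g|\le|fg|\le C|f|\,|g|\qquad(f\in V,\ g\in V+V_2).
\label{norm}
\end{equation}
This inequality allows us to divide by $u$ in estimates. Throughout the section, $C$ denotes positive constants that may depend on the original solution and equation, but not on the point of the variety $Z$ defined next.

Restrict $x$ to an interval where $u(x)\ne0$ in $V$. Let $Z$ be the Zariski closure of the curve $(u(x),u'(x))$ in $(V\setminus\{0\})\times V$. It is irreducible because the curve is analytic.

\begin{proposition}\label{p:Z}
Each point of $Z$ is the initial value $(u,u')$ of a unique local holomorphic solution of~\eqref{E} with values in $V$. Its phase curve stays in $Z$ under analytic continuation as long as $u\ne0$. All derivatives $u^{(j)}$ at the initial point are regular maps $Z\to V$.
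\end{proposition}

\textbf{Proof.} Let $(p,q)\in Z$. The set where $p(t)\ne0$ is dense in $\Omega$. So we can choose $t_1,\dots,t_n$ in it such that evaluation at these points gives coordinates on $V$. On the Zariski open set $O=\{\prod u(t_i)\ne0\}$, the equations
\begin{equation}
u''(t_i)=\frac{(Mu)(t_i)-\gamma u'(t_i)^2}{u(t_i)}-bu(t_i),\qquad i=1,\dots,n,
\label{chart}
\end{equation}
define a regular vector field. Apart from a discrete set of $x$, the original curve lies in $O$ and is an integral curve. Therefore the ideal of regular functions vanishing on it, which is the ideal of $Z\cap O$, is closed under differentiation along the field. By Taylor's formula, the local flow preserves $Z\cap O$.

The components of the difference of the two sides of~\eqref{E}, with $u''$ taken from~\eqref{chart}, belong to this ideal. Hence the trajectories in $Z$ solve~\eqref{E}. Uniqueness and regularity of the derivatives follow from~\eqref{chart}. Polynomial identities persist under analytic continuation.\qed

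\medskip
We use two standard facts about an irreducible complex variety~\cite{Mum}. A nonempty Zariski open subset is dense in the usual topology. The image of a nonconstant regular function contains all but finitely many complex numbers. In particular, \emph{a bounded regular function on $Z$ is constant}.

At each point of $Z$, define an inverse length $\Lambda$ and a number $\varepsilon\in(0,1]$ by
\begin{equation}
\Lambda^2=\max\Bigl(|\lambda|^2,\ \frac{|y|}{|u|},\ \frac1{|u|}\Bigr),\qquad
\varepsilon=\frac1{|u|\Lambda^2}.
\label{Lam}
\end{equation}
The first equation in~\eqref{Ey} and inequality~\eqref{norm} give $|u'|\le C\Lambda|u|$. Define $\eta\in\mathbb C$ and $\delta,r\in V$ by
\begin{equation}
u'=\eta u+\delta,\quad \delta\perp u;\qquad
u''=-(b+\gamma\eta^2)u-2\gamma\eta\delta+r.
\label{dec}
\end{equation}
Then $|\eta|\le C\Lambda$. Put $A=u\wedge u'$ and $\Delta=u\wedge u'\wedge u''$. From~\eqref{E} and~\eqref{dec},
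\begin{equation}
ur=Mu-\gamma\delta^2,\qquad |A|=|u|\,|\delta|,\qquad
A'=-2\gamma\eta A+u\wedge r,\qquad \Delta=A\wedge r.
\label{A}
\end{equation}

Along a segment in the complex $x$-plane, with arc length $s$, we have $d\ln|u|=\mathrm{Re}(\eta\,dx)$. For a vector function $v$ and real $\sigma$, the integrating factor $\exp(\sigma\int\eta\,dx)$ therefore gives
\begin{equation}
v'=-\sigma\eta v+g\quad\Longrightarrow\quad
\Bigl|\frac d{ds}\bigl(|u|^\sigma|v|\bigr)\Bigr|\le|u|^\sigma|g|\quad\text{almost everywhere}.
\label{rule}
\end{equation}

\subsection{Rescaling of Solutions}\label{ss:3.2}

The next step uses rescaling and compactness, a device familiar from the theory of normal families~\cite{Zal}. For the solution passing through a point of $Z$ at $x$, set
\[
U(X)=\frac{u(x+X/\Lambda)}{|u(x)|},\qquad \ell=\frac\lambda\Lambda,\qquad Y=U''-\ell^2U,
\]
where $\Lambda$ and $\varepsilon$ are taken at $x$, and $U$ is differentiated in $X$. Then
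\begin{equation}
UU''+\gamma(U')^2-(1+\gamma)\ell^2U^2=\varepsilon MU,
\label{U}
\end{equation}
\begin{equation}
\frac{\Lambda^2(x+X/\Lambda)}{\Lambda^2(x)}=\max\Bigl(|\ell|^2,\ \frac{|Y|}{|U|},\ \frac\varepsilon{|U|}\Bigr).
\label{ratio}
\end{equation}
The data lie in the compact set $|U(0)|=1$, $|U'(0)|\le C$, $|\ell|\le1$, $0\le\varepsilon\le1$. Cover it by finitely many charts of the type~\eqref{chart} and apply Cauchy's existence theorem. We obtain $R>0$, the same for all points of $Z$, such that $U$ is holomorphic for $|X|\le2R$, with $\frac12\le|U|\le2$ and $|U^{(j)}|\le C$ for $j\le3$. The right side of~\eqref{ratio} is then uniformly Lipschitz and equals $1$ at $X=0$. After decreasing $R$, it stays between $\frac14$ and $4$.

Thus \emph{$|u|$ and $\Lambda$ change by at most a factor of two on the disc of radius $2R/\Lambda(x)$ about~$x$}. Let $D(x)$ be the concentric closed disc of radius $R/\Lambda(x)$.

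\begin{proposition}\label{p:step}
There is $\kappa>0$ with $\kappa^\gamma<1$ such that, for every $\theta>0$, one can find $\varepsilon_*\in(0,1)$ with the following property. If $\varepsilon(x)\le\varepsilon_*$, then $|\delta|\le\theta\Lambda(x)|u|$ on $D(x)$, and some point $x_+\in D(x)$ satisfies
\[
|u(x_+)|=\kappa|u(x)|,\qquad \Lambda(x)\le\Lambda(x_+)\le\kappa^{-3(1+\gamma)/2}\Lambda(x).
\]
\end{proposition}

\textbf{Proof.} If $\varepsilon$ is bounded away from zero on $Z$, there is nothing to prove. Otherwise, consider all locally uniform limits in $|X|<2R$ of rescaled solutions along sequences with $\varepsilon\to0$ and $\ell$ convergent. They form a compact family. Each limit takes values in $V$, solves~\eqref{U} with $\varepsilon=0$, and satisfies $\max(|\ell|^2,|Y(0)|)=1$.

$1^\circ$. \emph{Every limit has rank one.} Fix $X$ and a ball of values of $t$ on which $U\ne0$. There $h=U'/U$ satisfies $h'=(1+\gamma)(\ell^2-h^2)$. By induction, $U^{(j)}/U$ is a polynomial in $h$ with constant coefficients and leading term
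\[
h^j\prod_{i=0}^{j-1}[1-i(1+\gamma)].
\]
The product is nonzero because $1+\gamma\notin(0,1]$. So all the functions $Uh^j$ are restrictions of elements of $V$. Since $V$ is finite-dimensional, $h$ satisfies an algebraic equation with constant coefficients and does not depend on $t$. Hence $U=f(X)U(0)$ with a scalar function $f$, $f(0)=1$.

Moreover, $Y=-\gamma(h^2-\ell^2)U$ and $(h^2-\ell^2)'=-2(1+\gamma)h(h^2-\ell^2)$. Therefore
\begin{equation}
|Y|/|U|=|Y(0)|\,|f|^{-2(1+\gamma)}.
\label{Ylim}
\end{equation}

$2^\circ$. \emph{Choice of $\kappa$.} The function $f$ is not constant, since otherwise $\ell=0$ and $Y=0$. So $\min|f|<1<\max|f|$ on $|X|\le R$. By compactness, there is a single $\kappa$ close to $1$, with $\kappa^\gamma<1$, lying strictly between this minimum and maximum for every limit. The numbers $\gamma$, $1+\gamma$, $1+2\gamma$ have the same sign, so
\begin{equation}
\kappa^\gamma<1,\qquad\kappa^{1+\gamma}<1,\qquad\kappa^{1+2\gamma}<1.
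\label{kap}
\end{equation}

$3^\circ$. \emph{Conclusion.} Suppose the assertion fails for some $\theta$ along a sequence with $\varepsilon\to0$, and pass to a convergent subsequence. By $1^\circ$, the quantity $|\delta|/(\Lambda(x)|u|)=|U\wedge U'|/|U|^2$ tends to zero uniformly on $D(x)$. By $2^\circ$, a point $x_+\in D(x)$ with $|U|=\kappa$ eventually exists. By~\eqref{ratio} and~\eqref{Ylim},
\[
\Lambda^2(x_+)/\Lambda^2(x)\to\max\bigl(|\ell|^2,\ |Y(0)|\kappa^{-2(1+\gamma)}\bigr)<\kappa^{-3(1+\gamma)},
\]
which gives the upper bound. For the lower bound, pass to a further subsequence on which either $\Lambda(x)=|\lambda|$ or $|Y(0)|=1$. In the first case, $\Lambda(x_+)\ge\Lambda(x)$ by~\eqref{Lam}. In the second, the displayed limit exceeds~$1$. So the assertion eventually holds, a contradiction.\qed

\subsection{Estimates for the Wronskians}\label{ss:3.3}

Start from any point of $Z$, attained at $x_0$. As long as $\varepsilon(x_k)\le\varepsilon_*$, set $x_{k+1}=(x_k)_+$ and continue the solution along the segment $I_k=[x_k,x_{k+1}]$. This \emph{chain} is either infinite or ends at the first $N\ge0$ with $\varepsilon(x_N)>\varepsilon_*$. A subscript $k$ denotes the value at $x_k$. By Proposition~\ref{p:step},
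\begin{equation}
|u_k|=\kappa^k|u_0|,\quad
\Lambda_0\le\Lambda_k\le\kappa^{-3k(1+\gamma)/2}\Lambda_0,\quad
\varepsilon_k\le\kappa^{-k}\varepsilon_0,\quad |I_k|\le R/\Lambda_k.
\label{chain}
\end{equation}

\begin{proposition}\label{p:est}
Everywhere on $Z$,
\begin{equation}
|\delta|\le C\Lambda^{-1},\qquad|r|\le C,\qquad|\Delta|\le C\Lambda^{-3}.
\label{est}
\end{equation}
For a suitable fixed $\theta$, there is a constant $K$ such that, at every point of every chain,
\begin{equation}
|y_0|\le\kappa^{(1+2\gamma)k}|y_k|+K.
\label{esty}
\end{equation}
\end{proposition}

\textbf{Proof.} $1^\circ$. \emph{Estimates for $\delta$ and $r$.} By~\eqref{A} and~\eqref{norm}, $|u|\,|r|\le C(|u|+|\delta|^2)$. On $I_k$, Proposition~\ref{p:step} gives $|\delta|^2\le\theta\Lambda_k|A|$. Therefore, by~\eqref{rule}, the function $G=|u|^{2\gamma}|A|$ satisfies
\[
|dG/ds|\le C_0|u_k|^{1+2\gamma}+C_0\theta\Lambda_kG\quad\text{on }I_k,
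\]
where $C_0$ is independent of $\theta$. Gronwall's inequality gives
\[
G_k\le\mu\bigl(G_{k+1}+C_0R|u_k|^{1+2\gamma}\Lambda_k^{-1}\bigr),\qquad\mu=e^{C_0R\theta}.
\]
Using~\eqref{kap}, fix $\theta$ so small that $\mu\kappa^{1+2\gamma}<1$ and $\mu\kappa^{(1+\gamma)/2}<1$. Fix the corresponding $\varepsilon_*$. Summing a geometric series, we get
\begin{equation}
G_0\le\mu^kG_k+C|u_0|^{1+2\gamma}\Lambda_0^{-1}.
\label{G0}
\end{equation}

Since $|u'|\le C\Lambda|u|$, we always have $G_k\le C|u_k|^{2+2\gamma}\Lambda_k$. For an infinite chain, \eqref{chain} then gives
\[
\mu^kG_k\le C|u_0|^{2+2\gamma}\Lambda_0\bigl(\mu\kappa^{(1+\gamma)/2}\bigr)^k\to0.
\]
For a finite chain, $|u_N|\Lambda_N^2<1/\varepsilon_*$, and so
\[
\mu^NG_N\le C\mu^N|u_N|^{1+2\gamma}\Lambda_N^{-1}\le C|u_0|^{1+2\gamma}\Lambda_0^{-1}.
\]
In both cases, \eqref{G0} yields $|\delta_0|\le C/\Lambda_0$. The starting point was arbitrary, so the first estimate holds on $Z$. It implies $|r|\le C(1+\varepsilon)\le C$.

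$2^\circ$. \emph{Variation of $r$.} On $I_k$, the vector $v=u_k\wedge u$ satisfies $v'=\eta v+u_k\wedge\delta$ and vanishes at $x_k$. By~\eqref{rule} and $1^\circ$, $|v|\le C|u_k|\Lambda_k^{-2}$. From~\eqref{A},
\[
u_ku\,(r-r_k)=(u_kMu-uMu_k)-\gamma(u_k\delta^2-u\delta_k^2).
\]
The first bracket is bilinear and skew-symmetric in $u_k$ and $u$, so it is a fixed linear function of $v$. Thus the right side has norm at most $C|u_k|\Lambda_k^{-2}$, and~\eqref{norm} gives $|r-r_k|\le C\varepsilon_k$ on $I_k$. Summing over the segments, we obtain $|r-r_0|\le C\varepsilon_0(1+\kappa^{-k})$ on $I_k$. Hence
\begin{equation}
|u\wedge r\wedge r_0|\le|u|\,|r-r_0|\,|r_0|\le C(\kappa^k+1)\Lambda_0^{-2}\quad\text{on }I_k.
\label{var}
\end{equation}

$3^\circ$. \emph{Estimate for $\Delta$.} Put $H=|u|^{2\gamma}|A\wedge r_0|$, so that $H_0=|u_0|^{2\gamma}|\Delta_0|$. By~\eqref{A}, \eqref{rule}, and~\eqref{var},
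\[
H_k\le H_{k+1}+C|u_0|^{2\gamma}\bigl(\kappa^{(1+2\gamma)k}+\kappa^{2\gamma k}\bigr)\Lambda_0^{-3}.
\]
Both series converge by~\eqref{kap}. By $1^\circ$, $H_k\le C|u_k|^{1+2\gamma}/\Lambda_k$. For an infinite chain, this tends to zero. For a finite chain, it gives $H_N\le C|u_N|^{2\gamma}\Lambda_N^{-3}\le C|u_0|^{2\gamma}\Lambda_0^{-3}$. Hence $|\Delta_0|\le C\Lambda_0^{-3}$.

$4^\circ$. \emph{Estimate for $y$.} The second equation in~\eqref{Ey} can be written as
\[
y'=-(1+2\gamma)\eta y+g,\qquad ug=Mu'-(1+2\gamma)\delta y.
\]
Since $|y|\le\Lambda^2|u|$, we have $|g|\le C\Lambda$. By~\eqref{rule}, the quantity $|u|^{1+2\gamma}|y|$ changes on $I_k$ by at most $C|u_k|^{1+2\gamma}$. Summation gives~\eqref{esty}.\qed

\subsection{Completion of the Proof of the Main Result}\label{ss:3.4}

Let $n\ge3$. On the original curve, the components of $\Delta$ are Wronskians of triples of linearly independent analytic functions. Hence $\Delta\not\equiv0$ on $Z$.

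It suffices to show that $y$ is bounded on $Z$. Then $y$ is constant, so $u'''=\lambda^2u'$ and $W\subset W_3$. This gives $n=3$ and $W=W_3$.

$1^\circ$. \emph{The case $b\ne0$.} Here $\Lambda\ge|\lambda|>0$. By~\eqref{est}, $\Delta$ is bounded, so it is a nonzero constant. The same estimate now shows that $\Lambda$ is bounded on $Z$. For an infinite chain, it follows that
\[
\kappa^{(1+2\gamma)k}|y_k|\le\kappa^{(2+2\gamma)k}|u_0|\Lambda_k^2\to0.
\]
For a finite chain, $|y_N|\le1/\varepsilon_N<1/\varepsilon_*$. In both cases, \eqref{esty} gives $|y_0|\le K+1/\varepsilon_*$, as required.

$2^\circ$. \emph{The case $b=0$: two more Wronskians.} Put
\[
S=u\wedge u''\wedge u''',\qquad T=u'\wedge u''\wedge u''',\qquad\sigma=1+2\gamma.
\]
Now $y=u''$. Substituting~\eqref{dec} and $Mu=ur+\gamma\delta^2$ into the second equation in~\eqref{Ey}, we get
\[
u'''=\eta r-\sigma\eta u''+\sigma\gamma\eta^2\delta+e,\qquad
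ue=M\delta+\gamma\eta\delta^2-\sigma\delta(r-2\gamma\eta\delta).
\]
By~\eqref{est}, $|e|\le C/(\Lambda|u|)$. By~\eqref{dec}, $u'''-e$ is a linear combination of $\eta^3u$, $\eta^2u'$, $\eta u''$ with coefficients depending only on $\gamma$. Also, \eqref{dec} and~\eqref{est} give $|u\wedge u''|\le C|u|$ and $|u'\wedge u''|\le C\Lambda|u|$. Therefore
\[
|S|\le C\Lambda^2|\Delta|+C|u|\,|e|\le C\Lambda^{-1},\qquad
|T|\le C\Lambda^3|\Delta|+C\Lambda|u|\,|e|\le C.
\]
Cauchy's inequalities on $D(x)$ give $|S'|\le C$ and $|\Delta^{(j)}|\le C\Lambda^{j-3}$ for $j\le3$. Thus the regular maps $\Delta'''$, $S'$, and $T$ are bounded, and hence constant on $Z$.

$3^\circ$. \emph{Reduction to an Euler equation.} Suppose that $y$ is unbounded. The set where $\Delta\ne0$ is dense, so we can start a chain at a point with $\Delta_0\ne0$ and $|y_0|>K+1/\varepsilon_*$. By~\eqref{esty},
\[
|y_k|>\kappa^{-(1+2\gamma)k}/\varepsilon_*.
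\]
Then $\varepsilon_k\le1/|y_k|<\varepsilon_*$, so the chain is infinite. Moreover, $\Lambda_k^2\ge|y_k|/|u_k|$ grows at least geometrically, so $x_k$ tends to a finite point $x_*$.

Along this solution, $\Delta$ and $S$ are polynomials in $x$ of degrees at most three and one. By $2^\circ$, the values of $\Delta$, $\Delta'$, $\Delta''$, $S$ at $x_k$ tend to zero. Hence, with $\xi=x-x_*$,
\[
\Delta=c_3\xi^3,\qquad S=c_1\xi,\qquad T=c_0,
\]
where the $c_j$ are constant trivectors and $c_3\ne0$. In particular, the three-dimensional space $\spn\{u,u',u''\}$ does not depend on $x$ near $x_0$. Identify trivectors in this space with numbers. Cramer's rule gives $\Delta u'''-\Delta'u''+Su'-Tu=0$, that is,
\[
\xi^3u'''-3\xi^2u''+\beta_1\xi u'-\beta_0u=0
\]
with constants $\beta_0$, $\beta_1$. The three characteristic exponents of this Euler equation, counted with multiplicity, have sum $6$.

$4^\circ$. \emph{The contradiction.} Since $\Delta\ne0$, the components of $u$ form a fundamental system. Thus $u=\sum_\alpha\xi^\alpha p_\alpha(\ln\xi)$, where $\alpha$ runs over the distinct exponents. Each $p_\alpha$ is a nonzero $V$-valued polynomial whose degree is one less than the multiplicity of $\alpha$. Let $v_\alpha$ be its leading coefficient.

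Consider the convex hull in $\mathbb C$ of the exponents and the point $2$. Let $\alpha\ne2$ be an extreme point. In $F[u]$, the power $\xi^{2\alpha-2}$ arises only from the term $\xi^\alpha p_\alpha$, and its highest logarithmic coefficient is $\alpha[(1+\gamma)\alpha-1]v_\alpha^2$. The point $2\alpha-2$ lies outside the hull, since $\alpha$ is the midpoint between it and $2$. So this power is absent from $Mu$, and $\alpha\in\{0,\nu\}$.

Since $\nu<1$, all exponents are real and at most $2$. Their sum is $6$, so $\alpha=2$ is a triple root. Then $F[u]$ contains the nonzero term $(2+4\gamma)v_2^2\,\xi^2\ln^4\xi$, whereas $Mu$ has degree at most two in $\ln\xi$. This contradicts~\eqref{E}. Hence $y$ is bounded, and Proposition~\ref{p:main} is proved.\qed

\begin{remark}
Let $L$ be an ordinary differential operator of positive order with analytic coefficients and nonvanishing leading coefficient. Then analyticity is automatic for classical solutions~\eqref{sum}. Indeed, the $\psi_i$ solve the ODE system $L[\psi_i]=M\psi_i$, whose right sides are quadratic forms in $\psi_1,\dots,\psi_n$. By~\eqref{chart}, the $\varphi_i$ are then analytic on any interval where they have no common zero.
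\end{remark}

\section{Using the Classification for Specific Equations}\label{s:4}

\subsection{Nonlinear Partial Differential Equations}\label{ss:4.1}

Below, $a\ne0$ is a constant, which is absorbed into $L$, and $C_1,C_2,C_3$ are arbitrary constants.

\begin{example}
For the Boussinesq equation $u_t=a(uu_x)_x$, we have $\gamma=1$, $b=0$, $\nu=\frac12$. Integrating the systems given by~\eqref{r1} and~\eqref{r2}, we find that every generalized separable solution is a product $\varphi(x)\psi(t)$ or one of
\begin{align*}
u&=C_1x+aC_1^2t+C_2,\\
u&=-\frac{(x+C_3)^2}{6a(t+C_1)}+\frac{C_2}{(t+C_1)^{1/3}},\\
u&=-\frac{(x+C_3)^2}{6a(t+C_1)}+\frac{C_2(x+C_3)^{1/2}}{(t+C_1)^{5/8}}.
\end{align*}
The last two are derived in~\cite[Sec.~3.1]{AP} by adding one power of $x$ to the solution $-x^2/(6at)$. Adding any finite number of terms of any form gives nothing outside this list.
\end{example}

\begin{example}
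For the reaction--diffusion equation $u_t=a(uu_x)_x-cu^2$, $c\ne0$, every solution~\eqref{sum} other than a product has the form
\[
u=\psi_0(t)+\psi_1(t)e^{\lambda x}+\psi_2(t)e^{-\lambda x},\qquad\lambda^2=\frac c{2a}.
\]
Thus the exponential and trigonometric families of~\cite[Sec.~3.2]{AP} contain all solutions of rank at least two.
\end{example}

\begin{example}
Write the Guderley equation as $u_{tt}=au_xu_{xx}$. If $u$ has the form~\eqref{sum}, then so does $v=u_x$, which solves the wave type equation $v_{tt}=a(vv_x)_x$. Applying Proposition~\ref{p:main} to $v$ and integrating, we obtain three families.

$1^\circ$. The solutions $u=\Phi(x)\psi(t)+\chi(t)$, where
\[
a\Phi'\Phi''=C_1\Phi+C_2,\qquad\psi''=C_1\psi^2,\qquad\chi''=C_2\psi^2.
\]

$2^\circ$. Titov's solutions $u=\psi_1(t)\xi^3+\psi_2(t)\xi^{3/2}+\psi_3(t)$, see~\cite{Tit,AP}.

$3^\circ$. Solutions that are polynomials in $x$ of degree at most three.

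There are no others, so the rank is at most four. For $a=1$, the solution
\[
u=\frac{x^3}{3t^2}+\frac{t^3x^2}2+\frac{t^8x}{54}+\frac{t^{13}}{8424}
\]
attains this bound. Its derivative $u_x$ attains the bound $n=3$ of Proposition~\ref{p:main}.

The same list holds for the three-dimensional K\'arm\'an--Guderley equation $u_{t_1t_1}+u_{t_2t_2}=au_xu_{xx}$, with $d^2/dt^2$ replaced by the Laplacian in $t=(t_1,t_2)$.
\end{example}

\begin{example}
Consider positive solutions of $v_t=(v^m)_{xx}+\beta v^m+cv$, where $m>0$ and $m\ne1$. The pressure $u=v^{m-1}$ satisfies~\eqref{main} with
\[
L[u]=\frac{u_t-(m-1)cu}m,\qquad\gamma=\frac1{m-1},\qquad b=\frac{(m-1)\beta}m.
\]
Since $\gamma(\gamma+1)=m/(m-1)^2$, the condition on $\gamma$ is exactly $m>0$. So Proposition~\ref{p:main} gives all functional separable solutions $v=\bigl(\sum\varphi_i\psi_i\bigr)^{1/(m-1)}$ for every such $m$. The elliptic cases occur only for $\beta=0$ and $m=\frac13$ or $m=\frac12$.
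\end{example}

\subsection{Equations with Delay. The Principle of Analogy}\label{ss:4.2}

The conclusion of Proposition~\ref{p:main} does not involve $L$. This gives an exact form of the principle of analogy, valid in both directions and starting from a single solution.

\begin{corollary}\label{c:an}
Let equation~\eqref{main} have a solution~\eqref{sum} of rank $n$ for some linear operator $L$. Then, for every linear operator $\tilde L$ in $t$, the sum~\eqref{sum} with the same $\varphi_i$ reduces $\tilde L[u]=F[u]$ to a system of $n$ equations
\[
\tilde L[\psi_i]=Q_i(\psi_1,\dots,\psi_n),\qquad i=1,\dots,n,
\]
where the quadratic forms $Q_i$ do not depend on $\tilde L$. In particular, $u_t=F[u]$ has an $n$-parameter family of local solutions with these $\varphi_i$.
\end{corollary}

\textbf{Proof.} By invariance, $F[\sum C_i\varphi_i]=\sum Q_i(C_1,\dots,C_n)\varphi_i$ for all constants $C_i$.\qed

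\begin{example}
Consider the equation
\[
u_t=a(uu_x)_x+c\,u(x,t-\tau(t)),
\]
which includes constant delay and the pantograph case $t-\tau(t)=qt$. Here $L[\psi]=a^{-1}[\psi'(t)-c\psi(t-\tau(t))]$. Take a solution~\eqref{sum} that is analytic on a time interval containing both the current and the delayed arguments. It must be a product, a polynomial of degree at most two in $x$, or a sum $\psi_1\xi^2+\psi_2\xi^{1/2}$. The solutions with time delay found by analogy in~\cite[Sec.~5.2]{AP} are of these forms. No choice of the delay produces any other form.
\end{example}

\begin{remark}
Proposition~7 of~\cite{AP} transfers solutions from $u_t=F[u]$ to $L_1[u]=L_2[F[u]]$. For the operators $F$ in~\eqref{main}, the converse holds whenever $L_2$ is injective on $V_2$. Indeed, the map $M$ of Section~\ref{ss:3.1} satisfies $L_2[F[u]-Mu]=0$. Hence $F[u]=Mu$, and Corollary~\ref{c:an} applies with $L=M$.
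\end{remark}

\subsection{Limits of Applicability}\label{ss:4.3}

The range $-1\le\gamma\le0$ is not classified here. It contains the known polynomial invariant subspaces of dimensions four and five, for $\gamma=-\frac23$ and $\gamma=-\frac34$ \cite{Gal,King,Svi}. In this range, even the invariance of $W$ can fail.

\begin{example}\label{ex:many}
Let $\gamma=-1+1/N$, where $N\ge5$ is an integer. The equation $u_{tt}=uu_{xx}+\gamma u_x^2$ has the solution
\[
u=1+(x+t)^N.
\]
Its space $W$ consists of all polynomials of degree at most $N$, so its rank is $N+1$. By Svirshchevskii's theorem, $W$ lies in no finite-dimensional invariant subspace. Thus the bound $2k+1$ does not extend to individual solutions. These values of $\gamma$ tend to $-1$, so the range $\gamma<-1$ cannot be replaced by $\gamma<\gamma_0$ with any $\gamma_0>-1$.
\end{example}

\begin{example}
It is essential that $L$ acts on $t$ only. For $c\ne0$ and $\beta\ne0$, the equation $u_t=(uu_x)_x+c\,u(2x,qt)$ has the solution $u=-\frac c{2\beta^2}e^{\beta x}$. The span of $e^{\beta x}$ is not invariant under $(uu_x)_x$.
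\end{example}

\begin{remark}
For delay equations, analyticity in $t$ cannot be replaced by smoothness. If $u_t=F[u]+u(x,t-\tau)$ is imposed only for $0<t<\tau/2$, one can take any sum~\eqref{sum} there and define the history from the equation.
\end{remark}

\section{Brief Conclusions}\label{s:5}

All analytic generalized separable solutions of $L[u]=uu_{xx}+\gamma u_x^2+bu^2$ have been described for $\gamma(\gamma+1)>0$ and an arbitrary linear operator $L$ in $t$. They have at most three terms and always arise from invariant subspaces, which are listed explicitly. For the Guderley equation, the sharp bound is four terms. For these equations, the results determine everything that can be obtained by adding and combining separable terms. They also show that passing to wave type equations or introducing a time delay creates no new spatial structures. The range $-1\le\gamma\le0$ and equations with a dilated spatial argument remain open.

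\begin{thebibliography}{99}

\bibitem{GS} Galaktionov V.A., Svirshchevskii S.R. \emph{Exact Solutions and Invariant Subspaces of Nonlinear Partial Differential Equations in Mechanics and Physics}. Chapman \& Hall/CRC, 2007.

\bibitem{PZ} Polyanin A.D., Zaitsev V.F. \emph{Handbook of Nonlinear Partial Differential Equations}, 2nd ed. CRC Press, 2012.

\bibitem{PZh} Polyanin A.D., Zhurov A.I. \emph{Separation of Variables and Exact Solutions to Nonlinear PDEs}. CRC Press, 2022.

\bibitem{AP} Aksenov A.V., Polyanin A.D. Methods for constructing complex solutions of nonlinear PDEs using simpler solutions. \emph{Mathematics}, 2021, 9(4), 345. Numbering follows the preprint arXiv:2102.04815.

\bibitem{BZ} Barenblatt G.I., Zeldovich Ya.B. On dipole-type solutions in problems of nonstationary filtration of gas under polytropic regime. \emph{Prikl. Mat. Mekh.}, 1957, 21, 718--720 (in Russian).

\bibitem{Tit} Titov S.S. A method of finite-dimensional rings for solving nonlinear equations of mathematical physics. In: \emph{Aerodynamics}. Saratov University, 1988 (in Russian).

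\bibitem{PS} Polyanin A.D., Sorokin V.G. Exact solutions and reductions of nonlinear diffusion PDEs of pantograph type. arXiv:2103.01666, 2021.

\bibitem{Pol} Polyanin A.D. Principle of structural analogy of solutions and its application to nonlinear PDEs and delay PDEs. arXiv:2405.20474, 2024.

\bibitem{Gal} Galaktionov V.A. Invariant subspaces and new explicit solutions to evolution equations with quadratic nonlinearities. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 1995, 125, 225--246.

\bibitem{KMO} Kamran N., Milson R., Olver P.J. Invariant modules and the reduction of nonlinear partial differential equations to dynamical systems. \emph{Adv. Math.}, 2000, 156, 286--319.

\bibitem{King} King J.R. Exact polynomial solutions to some nonlinear diffusion equations. \emph{Physica D}, 1993, 64, 35--65.

\bibitem{Svi} Svirshchevskii S.R. Exact solutions of a nonlinear diffusion equation on polynomial invariant subspace of maximal dimension. arXiv:2109.10786, 2021.

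\bibitem{GPS} Galaktionov V.A., Posashkov S.A., Svirshchevskii S.R. On invariant sets and explicit solutions of nonlinear evolution equations with quadratic nonlinearities. \emph{Differential Integral Equations}, 1995, 8, 1997--2024.

\bibitem{Mum} Mumford D. \emph{Algebraic Geometry I: Complex Projective Varieties}. Springer, 1976, Ch.~2.

\bibitem{Zal} Zalcman L. A heuristic principle in complex function theory. \emph{Amer. Math. Monthly}, 1975, 82, 813--817.

\end{thebibliography}

\end{document}
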